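# A short proof of the Fischer–Zastrow theorem on generalized Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Zastrow showed that the fundamental group of a one-dimensional path-connected compact metric space has a generalized Cayley graph: an $\mathbb R$-tree whose points are sequences of finite words. We give a short, self-contained proof of all five parts of their theorem, with their word calculus and their metric. The main observation is that an arc in an inverse limit of trees is a uniform limit of geodesics in those trees.

## 1. Introduction

### Known results

Cannon and Conner [CC, Question 3.9.1] asked whether the fundamental group of a one-dimensional path-connected compact metric space has a tree-like "topological Cayley graph". Fischer and Zastrow answered this in [FZ, Theorems A–E], restated in Section 2, and applied the result to the Menger curve in [FZ2].

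The group alone was described by stabilizing sequences of words in [MM] for the Hawaiian earring, in [ADTW] for the Sierpiński gasket, and in [DTW] for one-dimensional continua. I know of no proof of the full theorem other than the original.

That proof rests on the theory of generalized universal coverings [FZ1]. It also uses the Curtis–Fort theorem [CF] that $\pi_1$ injects into the Čech group, which is proved by means of dendrites. It identifies the words spelled by arcs through a series of lemmas on how an operation called *completion* interacts with reduction, stabilization, formal equivalence and subsequences.

### What is new

The theorem is that of [FZ]. The contribution is a simpler proof, based on three changes.

1. **Arcs are limits of geodesics** (Lemma 1). This one compactness argument both proves that arcs are unique and links arcs to reduced words.
2. **Completion is computed once** (Lemma 2). Any path that stays within two edges of the words of a sequence spells the completion of that sequence. Together with Lemma 1, this replaces the whole series of lemmas on completion.
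3. **The metric comes first** (Proposition 6). It is built from one telescoping formula for the weights, before any homotopy is considered. Simple connectivity then follows, because $\mathbb R$-trees are contractible. Generalized covering theory and dendrites are not needed, and Curtis–Fort injectivity becomes a consequence.

Several ideas are retained from earlier work. The inverse limit of covering trees goes back to [CF], and retopologizing one of its path components appears in [B]. The weights and the metric defined by a height function come from [MO]. The limit construction in Lemma 2(a), the subsequence argument in Lemma 4 and the argument for Lemma 7 are adapted from [FZ]. The local connectedness criterion follows [GM], as it does in [FZ]. All of these steps are proved below.

Beyond elementary topology and coverings of graphs, we use four textbook facts:

- A path-connected Hausdorff space is arcwise connected.
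- An $\mathbb R$-tree is contractible.
- An inverse limit of continua is a continuum.
- A locally connected compact metric space is locally path-connected.

Here an $\mathbb R$-*tree* is a uniquely arcwise connected metric space in which every arc is isometric to an interval.

## 2. Definitions and statement

### The space

Let $X$ be a one-dimensional path-connected compact metric space. As in [FZ], the theorem concerns a fixed presentation $X=\varprojlim(X_n,f_n)$ of the following kind (for existence see [MS, R]). Each $X_n$ is a finite connected simplicial graph. Each $f_n\colon X_{n+1}\to X_n$ is onto. It maps every edge linearly onto an edge of a subdivision of $X_n$ in which all edges are cut into the same number, at least two, of equal parts. The coordinates $x_n$ of the base point $x$ are vertices.

Give the edges of $X_n$ length $\ell_n=2^{-n}$. Let $(T_n,o_n)$ be the universal covering tree of $(X_n,x_n)$, with path metric $d_n$. Denote the based lifts of the bonding maps again by $f_n$, and put $f_{n,k}=f_n\circ\dots\circ f_{k-1}$. Then:

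$$f_{n,k}\text{ is 1-Lipschitz, and the preimage of a vertex consists of vertices.}\tag{1}$$

Let $\hat X=\varprojlim T_n$, with base point $o=(o_n)$ and projection $q\colon\hat X\to X$. Subscripts denote coordinates of points and paths. For $y,z\in\hat X$, the number $d_n(y,z):=d_n(y_n,z_n)$ is nondecreasing in $n$. Hence, for each $C>0$,

$$\text{the sets }\{z: d_n(y,z)<C\ell_n\}\text{ form a decreasing neighbourhood base at }y.\tag{2}$$

The same holds in $X$.

### Words

The following notions are those of [FZ].

A *word* of level $n$ is an edge path $v_1\cdots v_m$ in $X_n$ with $v_1=x_n$, possibly followed by "$/u$" for a neighbour $u$ of $v_m$. The slash indicates stopping inside the edge $v_mu$. The *proper part* of the word $w$ is $w^\circ=v_1\cdots v_m$. A word is *closed* if it has no slash and $v_m=x_n$. A closed word can be concatenated with any word, as for paths.

By lifting, we also regard words as walks in $T_n$ from $o_n$. The *end cell* of a word is the vertex or open edge of $T_n$ in which it stops. A word is determined by its proper part and its end cell.

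A path $\alpha$ from the base point of $X_n$ or $T_n$ *spells* a word $w(\alpha)$. To obtain it, list the vertices visited, suppress immediate repetitions, and add the slashed letter if $\alpha$ stops inside an edge.

The projection $\phi_{n,k}$ is defined by $\phi_{n,k}(w(\alpha))=w(f_{n,k}\alpha)$. On proper parts it acts by the following rule $D_{n,k}$: delete the letters not mapped to vertices, replace the others by their images, and compress repetitions.

A *word sequence* is a sequence $\omega=(\omega_n)$ with $\phi_{n,n+1}(\omega_{n+1})=\omega_n$. A based path $\gamma$ in $X$ or $\hat X$ spells the word sequence $w(\gamma)=(w(\gamma_n))$. By compactness and (2), exactly one point $e(\omega)\in\hat X$ has its $n$th coordinate in the closure of the end cell of $\omega_n$ for every $n$. We call it the *endpoint* of $\omega$.

**Reduction and stabilization.** The *reduction* $w'$ is obtained by applying $uvu\to u$ and $uv/u\to u/v$ as long as possible. These moves preserve the end cell, so $w'$ is the word spelled by the geodesic from $o_n$ to any point of that cell.

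Let $r=(r_n)$ be reduced words with $\phi_{n,n+1}(r_{n+1})'=r_n$. Suppose that, for each $n$, the words $\phi_{n,k}(r_k)$ are eventually constant in $k$. Their eventual values form a word sequence $\overleftarrow r$, the *stabilization* of $r$. It has the same end cells as $r$. Let $\mathcal S$ be the set of all stabilizations, and let $\Gamma\subseteq\mathcal S$ consist of those whose words are all closed. These are the sets $\overleftarrow{\mathcal R}$ and $\overleftarrow{\mathcal G}$ of [FZ].

**Formal equivalence.** A word sequence $\omega$ is *terminating* if $\omega_n$ has no slash for large $n$. Otherwise all its words have a slash. The equivalence relation $\doteq$ is generated by declaring $\xi\doteq\omega$ when $\omega$ is terminating and one of the following holds:

- (i) for all large $n$, $\xi_n=\omega_n/u_n$ for some letter $u_n$;
- (ii) for all large $n$, $\xi_n$ is $\omega_n$ with a slash inserted before its last letter.

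The set $\dot{\mathcal S}$ is obtained by replacing each element of $\mathcal S$ by an equivalent terminating sequence, if there is one.

**Completion.** Let $k\ge n+2$. A letter $v$ of level $k$ has *label* $a$ if $a$ is a vertex of level $n$ and $f_{n,k}$ maps $v$ or a neighbour of $v$ to $a$. There is at most one label. In $\omega_k^\circ$, delete the unlabelled letters, replace the others by their labels, and compress repetitions. The eventual result as $k\to\infty$ is the proper part of a word $\overline\omega_n$.

If the last letter of $\omega_k^\circ$ is labelled for all large $k$, then $\overline\omega_n$ has no slash. Otherwise it stops in the same edge as $\omega_n$. Lemma 2 will show that the *completion* $\overline\omega=(\overline\omega_n)$ is well defined.

**Length.** The $t$th *block* of $\omega_{n+1}^\circ=u_1u_2\cdots$ consists of the letters $u_i$ for which $D_{n,n+1}(u_1\cdots u_i)$ has exactly $t$ letters.

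Give the $i$th letter of $\omega_1^\circ$ weight $2^{-i}$. Suppose that the letters of $\omega_n^\circ$ have weights $a_1,\dots,a_m$. Give the $s$th letter of the $t$th block of $\omega_{n+1}^\circ$ weight $2^{-s}a_t$. If $s=1$ and $t>1$, add $2^{-L}a_{t-1}$, where $L$ is the number of letters in the preceding block. The *length* $\|\omega\|$ is the limit of the total weight of $\omega_n^\circ$. It involves only proper parts.

**Stable initial match.** Let $\kappa_k$ be the longest common prefix of $\omega_k^\circ$ and $\xi_k^\circ$. The words $D_{n,k}(\kappa_k)$ are common prefixes of $\omega_n^\circ$ and $\xi_n^\circ$, of nonincreasing length in $k$. Their eventual values $\tau_n$ satisfy $D_{n,k}(\tau_k)=\tau_n$. Put $\omega\Cap\xi=(\tau_n)$. In [FZ] a slashed letter is also recorded, but it has no weight and does not affect $\|\omega\Cap\xi\|$.

**Essential multiplicity.** Let $v$ be a vertex of $X_n$. Call two points of $f_{n,k}^{-1}(v)\subseteq X_k$ equivalent if they are joined by an edge path whose image in $X_n$ visits no vertex other than $v$. Let $\mu_k(v)$ be the number of classes. The *essential multiplicity* of $v$ is $\lim_k\mu_k(v)$.

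### The theorem

**Theorem (Fischer–Zastrow).**

**(A)** *The set $\Gamma$ is a group under $\omega*\xi=\overleftarrow{((\omega_n\xi_n)')_n}$, and $\Gamma\cong\pi_1(X,x)$.*

**(B)** *The formula*
$$\rho(\omega,\xi)=\|\overline\omega\|+\|\overline\xi\|-2\|\overline\omega\Cap\overline\xi\|$$
*defines a pseudometric on $\mathcal S$ that vanishes exactly when $\omega\doteq\xi$. The space $(\dot{\mathcal S},\rho)$ is an $\mathbb R$-tree.*

**(C)** *For $\omega,\xi\in\Gamma$, the arc from $\omega$ to $\xi$, mapped to $X$ by $q\circ e$, spells $\overline{\omega^{-1}*\xi}$.*

**(D)** *The formula in (A) defines a free action of $\Gamma$ on $\dot{\mathcal S}$ by homeomorphisms.*

**(E)** *All essential multiplicities are finite if and only if $X$ is locally path-connected. In that case $\dot{\mathcal S}/\Gamma$ is homeomorphic to $X$.*

## 3. Arcs are limits of geodesics

**Lemma 1.** *Let $\gamma\colon[0,1]\to\hat X$ be an injective or constant path from $y$ to $z$. There are monotone parametrizations $\beta_m$ of the geodesics $[y_m,z_m]\subseteq T_m$ such that $f_{n,m}\beta_m\to\gamma_n$ uniformly as $m\to\infty$, for every $n$.*

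*Proof.* The constant case is trivial. Otherwise, let $\beta_m(t)$ be the point of the compact subtree $\gamma_m([0,t])$ nearest to $z_m$. It lies on $[y_m,z_m]$, and its distance from $z_m$ is continuous and nonincreasing in $t$.

The path $\gamma_m|_{[t,1]}$ joins this subtree to $z_m$, so it also passes through $\beta_m(t)$. Thus
$$\beta_m(t)=\gamma_m(s)=\gamma_m(s')\quad\text{for some }s\le t\le s'.$$
Since $\gamma$ is injective, the compact sets $\{(s,s'):\gamma_m(s)=\gamma_m(s')\}$ decrease to the diagonal. Hence $|s-t|\to0$ as $m\to\infty$, uniformly in $t$. Finally, $f_{n,m}\beta_m(t)=\gamma_n(s)$, and $\gamma_n$ is uniformly continuous. ∎

If $\alpha$ is any path from $y$ to $z$, then $\alpha_m$ covers $[y_m,z_m]$. By the lemma, the compact image of $\alpha_n$ contains that of $\gamma_n$ for every $n$. So the image of $\alpha$, being closed, contains that of $\gamma$.

Let $T$ be the path component of $o$ in $\hat X$. Since $T$ is arcwise connected, we conclude:

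$$\text{Any }y,z\in T\text{ are joined by a unique arc }[y,z],\text{ and every path from }y\text{ to }z\text{ covers it.}\tag{3}$$

Here $[y,y]=\{y\}$. By uniqueness, $[o,y]\cap[o,z]=[o,p]$ for a point $p=y\wedge z$, and $[y,z]=[y,p]\cup[p,z]$. We write $W(y)=(W_n(y))$ for the word sequence spelled by $[o,y]$.

## 4. Stabilized sequences are the points of $T$

A *schedule* for a word of level $k$ with proper part $v_1\cdots v_m$ is a step function $[0,1]\to T_k$ that takes the values $v_1,\dots,v_m$ on $m$ consecutive nonempty intervals. A path $\gamma$ in $\hat X$ from $o$ *shadows* $\omega$ if every $\omega_k$ has a schedule $c_k$ with
$$d_k(c_k(t),\gamma_k(t))<2\ell_k\quad\text{for all }t.$$

**Lemma 2.** *(a) Every word sequence $\omega$ is shadowed by a path.*

*(b) If $\gamma$ shadows $\omega$, then $\gamma(1)=e(\omega)$ and $w(\gamma)=\overline\omega$.*

*In particular, $e(\omega)\in T$.*

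*Proof.* (a) Choose $c_1$ with intervals of equal length. Obtain $c_{k+1}$ from $c_k$ by dividing the interval of each letter equally among the letters of its block. Then $d_k(f_kc_{k+1}(t),c_k(t))<\ell_k$.

By (1), the functions $f_{n,k}c_k$ converge uniformly to a function $\gamma_n$ with
$$d_n(c_n(t),\gamma_n(t))<\sum_{k\ge n}\ell_k=2\ell_n.$$
The jumps of $f_{n,k}c_k$ have size at most $\ell_k$, so $\gamma_n$ is continuous. The $\gamma_n$ are compatible and form the required path.

(b) We have $d_k(\gamma(1),e(\omega))<3\ell_k$ for all $k$, so $\gamma(1)=e(\omega)$ by (2).

Fix $n$. For $k\ge n+2$ and a vertex $a$ of $T_n$, we have two implications.

- If $\gamma_n(t)=a$, then $c_k(t)$ has label $a$. Indeed, $\gamma_k(t)$ is a vertex by (1), so it is equal or adjacent to $c_k(t)$.
- If $c_k(t)$ has label $a$, then $d_n(\gamma_n(t),a)<3\ell_k$, again by (1).

Write $w(\gamma_n)^\circ=v_1\cdots v_m$. Cut $[0,1]$ into consecutive closed intervals $I_1,\dots,I_m$ such that $\gamma_n(I_j)$ contains $v_j$ and no other vertex. By compactness, once $k$ is large, every other vertex is more than $3\ell_k$ away from $\gamma_n(I_j)$. So on $I_j$ the schedule $c_k$ shows the label $v_j$ and no other label. This proves $\overline\omega_n^{\,\circ}=v_1\cdots v_m$.

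At $t=1$, the two implications show that for large $k$ the last letter of $\omega_k^\circ$ is labelled exactly when $\gamma_n(1)$ is a vertex. If $\gamma_n(1)=e(\omega)_n$ is not a vertex, it lies in the open edge in which $\omega_n$ stops. In either case $\overline\omega_n=w(\gamma_n)$. ∎

**Lemma 3.** *If $\xi\in\mathcal S$, then $\overline\xi=W(e(\xi))$.*

*Proof.* Write $\xi=\overleftarrow r$ and $y=e(\xi)$. Let $\gamma$ parametrize $[o,y]$, and take $\beta_m$ from Lemma 1. The word $r_m$ is spelled by the geodesic from $o_m$ to a point that shares a closed edge with $y_m$. One of this geodesic and $[o_m,y_m]$ extends the other by at most $\ell_m$. So $r_m$ is spelled by a path $\alpha_m$ that stays within $\ell_m$ of $\beta_m$.

Fix $k$. For large $m$, the path $f_{k,m}\alpha_m$ spells $\xi_k$ and stays within $\ell_k$ of $\gamma_k$. Let $c_k(t)$ be the last vertex it has visited by time $t$. This is a schedule for $\xi_k$, at distance less than $\ell_k$ from the path. Thus $\gamma$ shadows $\xi$, and Lemma 2 applies. ∎

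For $y\in T$, let $r_n(y)$ be the reduced word spelled by the geodesic $[o_n,y_n]$.

**Lemma 4.** *The stabilization $\sigma(y)=\overleftarrow{r(y)}$ exists. The map $\sigma$ is a bijection $T\to\dot{\mathcal S}$ with inverse $e$. Two elements of $\mathcal S$ are formally equivalent if and only if they have the same endpoint.*

*Proof.* Write $\preceq$ for "is a subsequence of". Deleting, replacing and compressing all preserve $\preceq$. The word $r_k(y)$ is the reduction of both $\phi_{k,k+1}(r_{k+1}(y))$ and $W_k(y)$. Therefore
$$D_{n,k}(r_k(y)^\circ)\preceq D_{n,k+1}(r_{k+1}(y)^\circ)\preceq W_n(y)^\circ .$$
So the proper part of $\phi_{n,k}(r_k(y))$ is eventually constant. Its end cell is always the cell containing $y_n$. Thus $\sigma(y)$ exists, and $e(\sigma(y))=y$.

Suppose that $y_n$ is a vertex in the closure of the end cell of a word $w$. Let $w^\bullet$ be the word obtained by continuing through that cell to $y_n$. Thus an ending $u/v$ becomes $u$ or $uv$, and a word without a slash is unchanged. In both generating relations (i) and (ii), the sequences $\xi$ and $\omega$ have the same endpoint $y$, and $\omega_n=\xi_n^\bullet$ for large $n$. So $e$ is constant on equivalence classes, and each class has at most one terminating member.

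Now let $\xi=\overleftarrow r\in\mathcal S$ and $y=e(\xi)$. It remains to show that $\sigma(y)$ is the representative of $\xi$ in $\dot{\mathcal S}$.

If no $y_n$ is a vertex, then $r=r(y)$, so $\xi=\sigma(y)$. No terminating sequence has endpoint $y$, so $\xi$ is not replaced.

Otherwise, by (1), there is $N$ such that $y_n$ is a vertex for all $n\ge N$. Then $\omega=\sigma(y)$ is terminating. At these levels $\bullet$ commutes with the projections, and $r_k^\bullet=r_k(y)$. Hence $\xi_n^\bullet=\omega_n$ for $n\ge N$. If $\xi$ is terminating, then $\xi=\omega$. If not, each $\xi_n$ with $n\ge N$ has one of the two forms in (i) and (ii). The first form says that $\xi_n^\circ=\omega_n$, and this passes from level $n+1$ to level $n$. So either the first form always holds or the second eventually holds. Thus $\xi\doteq\omega$. ∎

## 5. The metric

**Lemma 5.** *Let $a_1,\dots,a_m$ be the weights of $\omega_n^\circ$. Put $A_i=a_1+\dots+a_i$, with $A_i=0$ for $i\le0$. Then $0<a_i\le(3/4)^n$, the weight $a_i$ depends only on the first $i$ letters of $\omega_n$, and*
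$$A_{m-2}\le\|\omega\|\le A_m.$$

*Proof.* Every block except possibly the last has at least two letters, because $\ell_{n+1}<\ell_n$. So a weight in block $t$ is at most $a_t/2+a_{t-1}/4$, where $a_0=0$. The assertions about $a_i$ follow by induction on $n$.

Let $B_1,\dots,B_{m'}$ be the partial sums at level $n+1$. If the $i$th letter is the $s$th letter of block $t$, the weights telescope to
$$B_i=A_t-2^{-s}a_t\in(A_{t-1},A_t).$$
Letter $m'$ lies in block $m$. If $m\ge3$, letter $m'-2$ lies in block $m-1$ or $m$. Hence $[B_{m'-2},B_{m'}]\subseteq[A_{m-2},A_m]$. These intervals are therefore nested as $n$ grows, and $\|\omega\|$ is the limit of their right endpoints. ∎

For $y,z\in T$, put
$$h(y)=\|W(y)\|,\qquad d(y,z)=h(y)+h(z)-2h(y\wedge z).$$
Unless $d$ is mentioned, $T$ carries the subspace topology from $\hat X$. Let $P_n(y)$ be the path component of $y$ in $\{z\in T:d_n(y,z)<\ell_n/2\}$.

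**Proposition 6.** *The space $(T,d)$ is an $\mathbb R$-tree with the same paths as $T$. The path components of open subsets of $T$ form a basis for its topology.*

*Proof.* Let $p\in[o,y]$. Then $W_n(p)^\circ$ is a prefix of $W_n(y)^\circ$. Say they have $j$ and $m$ letters. In terms of the weights of the longer word, Lemma 5 gives
$$A_{m-2}-A_j\le h(y)-h(p)\le A_m-A_{j-2}.$$
If the image of $[p,y]$ in $T_n$ contains at most one vertex, then $m\le j+1$, and so
$$h(y)-h(p)\le3(3/4)^n.\tag{4}$$
In general $d_n(p,y)<(m-j+2)\ell_n$. Therefore
$$d_n(p,y)\ge4\ell_n\ \Longrightarrow\ m\ge j+3\ \Longrightarrow\ h(y)-h(p)\ge a_{j+1}>0.\tag{5}$$

*The function $d$ is a metric.* By (2) and (5), $h$ is strictly increasing along each arc from $o$. Given $u,y,z$, the points $u\wedge y$ and $y\wedge z$ lie on $[o,y]$, and the lower of them lies on $[o,u\wedge z]$. Thus
$$h(u\wedge y)+h(y\wedge z)\le h(u\wedge z)+h(y),$$
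which is the triangle inequality.

*The identity $(T,d)\to T$ is continuous.* Fix $y$ and $n$, and let $W_n(y)^\circ$ have $m$ letters. Only finitely many words of level $n$ have at most $m+1$ proper letters. Let $\delta>0$ be the least weight occurring in them. If $d(y,z)<\delta$ and $p=y\wedge z$, then (5), applied to $[p,y]$ and to $[p,z]$, gives $d_n(y,z)<8\ell_n$. Now use (2).

*Every $d$-ball about $y$ contains some $P_n(y)$.* If $z\in P_n(y)$, then $[y,z]\subseteq P_n(y)$ by (3). So the image of $[y,z]$ in $T_n$ contains at most one vertex. Applying (4) on both sides of $y\wedge z$ gives $d(y,z)\le6(3/4)^n$.

It follows that every path in $T$ is $d$-continuous. Thus the two topologies have the same paths and the same arcs. With $p=y\wedge z$, the function equal to $h(p)-h$ on $[y,p]$ and to $h-h(p)$ on $[p,z]$ embeds $[y,z]$ isometrically in $\mathbb R$. Its image is connected, so it is an interval. By (3), $(T,d)$ is an $\mathbb R$-tree.

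Finally, $d$-balls are path-connected and open subsets of $T$ are $d$-open. So path components of open subsets of $T$ are $d$-open. They form a basis, because they include the sets $P_n(y)$. ∎

**Lemma 7.** *For $y,z\in T$, we have $\|W(y)\Cap W(z)\|=h(y\wedge z)$.*

*Proof.* Put $\tau=W(y)\Cap W(z)$ and $p=y\wedge z$. At every level $k$, the word $W_k(p)^\circ$ is a common prefix of $W_k(y)^\circ$ and $W_k(z)^\circ$. So $W_n(p)^\circ$ is a prefix of $\tau_n$. We show that the two are equal.

Suppose that $W_n(p)^\circ$ has $j$ letters and $\tau_n$ has more. Let $y'\in[o,y]$ and $z'\in[o,z]$ be the first points at which these arcs have spelled $j+1$ proper letters of level $n$. Both lie strictly beyond $p$, so $y'\ne z'$.

For $k\ge n$, the point $y'_k$ is a vertex by (1). It is the last letter of the shortest prefix of $W_k(y)^\circ$ whose image under $D_{n,k}$ has $j+1$ letters. Since $D_{n,k}(\tau_k)=\tau_n$, this is also the shortest such prefix of $\tau_k$. The same description applies to $z'_k$. So $y'_k=z'_k$ for all $k\ge n$, a contradiction. ∎

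## 6. Proof of the theorem

### Part (B)

Lemmas 3 and 7 give
$$\rho(\omega,\xi)=d(e(\omega),e(\xi))\qquad(\omega,\xi\in\mathcal S).$$
So (B) follows from Lemma 4 and Proposition 6. Moreover, $\sigma\colon(T,d)\to(\dot{\mathcal S},\rho)$ is an isometry.

### Parts (A) and (D)

A path $\alpha$ in $X$ from $x$ lifts, coordinate by coordinate, to a unique path $\tilde\alpha$ in $T$ from $o$. The map $[\alpha]\mapsto\tilde\alpha(1)$ is well defined on path homotopy classes and is onto $T$. It is also injective: two lifts with the same endpoint are homotopic in the $\mathbb R$-tree $(T,d)$, and $q$ is $d$-continuous.

Hence $G=\pi_1(X,x)$ acts freely on $T$ by concatenation, and the orbits are the fibres of $q|_T$. In each coordinate $G$ acts by deck transformations, so it acts by homeomorphisms of $T$. These permute the basis in Proposition 6, so they are homeomorphisms of $(T,d)$.

The end cells of an element of $\Gamma$ are vertices over the $x_n$. Thus $\Gamma=\sigma(T\cap q^{-1}(x))=\sigma(Go)$. For $g\in G$ and $y\in T$, the end cell of the concatenation $\sigma(go)_n\,\sigma(y)_n$ contains $(gy)_n$. Its reduction is therefore $r_n(gy)$, and so
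$$\sigma(go)*\sigma(y)=\sigma(gy).$$
Taking $y\in Go$ shows that the bijection $g\mapsto\sigma(go)$ is an isomorphism $G\to(\Gamma,*)$. This is (A). Taking $y$ arbitrary gives (D).

Since $go$ depends only on the images of $g$ in the groups $\pi_1(X_n,x_n)$, we have also recovered Curtis–Fort injectivity.

### Part (C)

Let $\omega=\sigma(g_1o)$ and $\xi=\sigma(g_2o)$, and put $g=g_1^{-1}g_2$. The map $e$ carries the arc from $\omega$ to $\xi$ onto $[g_1o,g_2o]=g_1[o,go]$. Its projection to $X$ is that of $[o,go]$. By Lemma 3, this spells
$$W(go)=\overline{\sigma(go)}=\overline{\omega^{-1}*\xi}.$$

### Part (E)

The map $q\colon(T,d)\to X$ is continuous and onto, and its fibres are the orbits. The covering $T_n\to X_n$ maps each open ball of radius $\ell_n/2$ homeomorphically onto such a ball. By path lifting, $q(P_n(y))$ is therefore a path component of an open subset of $X$. The sets $P_n(y)$ form a basis of $(T,d)$. So if $X$ is locally path-connected, then $q$ is open and induces a homeomorphism $\dot{\mathcal S}/\Gamma\to X$.

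It remains to prove the criterion. Let $\mathrm{pr}_k\colon X\to X_k$ be the projections, which are onto. Let $v$ be a vertex of $X_n$ with open star $\operatorname{St}v$. Let $\mathcal C_k(v)$ be the set of components of $f_{n,k}^{-1}(\operatorname{St}v)\subseteq X_k$ that meet $f_{n,k}^{-1}(v)$. Then $\mu_k(v)=|\mathcal C_k(v)|$, and $f_k$ induces a surjection $\mathcal C_{k+1}(v)\to\mathcal C_k(v)$.

Suppose that $X$ is locally path-connected. The compact set $\mathrm{pr}_n^{-1}(v)$ is covered by finitely many components of $\mathrm{pr}_n^{-1}(\operatorname{St}v)$, say $M$ of them. Their images in $X_k$ are connected subsets of $f_{n,k}^{-1}(\operatorname{St}v)$ that cover $f_{n,k}^{-1}(v)$. Hence $\mu_k(v)\le M$ for all $k$.

Conversely, suppose that all essential multiplicities are finite, and fix $n$. From some level $K$ on, the above surjections are bijections for all vertices $v$ of $X_n$. The components thus form finitely many threads $(C_k)_{k\ge K}$ with $f_k(C_{k+1})\subseteq C_k$. Each thread gives a continuum $\varprojlim\operatorname{cl}C_k\subseteq X$, which projects into a closed star of $X_n$.

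These continua cover $X$. To see this, let $z\in X$, and follow a path in $X_k$ from $z_k$ until its image in $X_n$ first meets a vertex $v$. This shows that $z_k$ lies in a member of $\mathcal C_k(v)$. Some thread therefore contains $z_k$ for infinitely many $k$, and hence for all $k\ge K$.

The union of those continua that contain $z$ is a connected neighbourhood of $z$. Its projection to $X_n$ lies within $2\ell_n$ of $z_n$. By (2), every point of $X$ has arbitrarily small connected neighbourhoods. So $X$ is locally connected, and hence locally path-connected. ∎

## References

[ADTW] S. Akiyama, G. Dorfer, J. M. Thuswaldner and R. Winkler, *On the fundamental group of the Sierpiński-gasket*, Topology Appl. 156 (2009), 1655–1672.

[B] J. Brazas, *Generalized covering space theories*, Theory Appl. Categ. 30 (2015), 1132–1162.

[CC] J. W. Cannon and G. R. Conner, *On the fundamental groups of one-dimensional spaces*, Topology Appl. 153 (2006), 2648–2672.

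[CF] M. L. Curtis and M. K. Fort, Jr., *Singular homology of one-dimensional spaces*, Ann. of Math. 69 (1959), 309–313; and *The fundamental group of one-dimensional spaces*, Proc. Amer. Math. Soc. 10 (1959), 140–148.

[DTW] G. Dorfer, J. M. Thuswaldner and R. Winkler, *Fundamental groups of one-dimensional spaces*, Fund. Math. 223 (2013), 137–169.

[FZ] H. Fischer and A. Zastrow, *Combinatorial $\mathbb R$-trees as generalized Cayley graphs for fundamental groups of one-dimensional spaces*, Geom. Dedicata 163 (2013), 19–43; arXiv:1107.1480.

[FZ1] H. Fischer and A. Zastrow, *Generalized universal covering spaces and the shape group*, Fund. Math. 197 (2007), 167–196.

[FZ2] H. Fischer and A. Zastrow, *Word calculus in the fundamental group of the Menger curve*, arXiv:1310.7968.

[GM] G. R. Gordh, Jr. and S. Mardešić, *Characterizing local connectedness in inverse limits*, Pacific J. Math. 58 (1975), 411–417.

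[MM] J. W. Morgan and I. Morrison, *A van Kampen theorem for weak joins*, Proc. London Math. Soc. 53 (1986), 562–576.

[MO] J. C. Mayer and L. G. Oversteegen, *A topological characterization of $\mathbb R$-trees*, Trans. Amer. Math. Soc. 320 (1990), 395–415.

[MS] S. Mardešić and J. Segal, *$\varepsilon$-mappings onto polyhedra*, Trans. Amer. Math. Soc. 109 (1963), 146–164.

[R] J. W. Rogers, Jr., *Inverse limits on graphs and monotone mappings*, Trans. Amer. Math. Soc. 176 (1973), 215–225.
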